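\documentclass[reqno,11pt]{amsart}
\usepackage{geometry,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Cx}{\mathrm{Cx}}
\newcommand{\CHL}{\mathrm{CHL}}
\newcommand{\A}{\mathbf A}
\newcommand{\E}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ax}[1]{\mathrm{(#1)}}

\title{A syllogistic connexive implication is a biconditional in disguise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fazio, Ledda and Paoli asked whether the arrow of Connexive Heyting Logic is a real conditional or a disguised biconditional. We study this question for arbitrary connexive logics with modus ponens and the affixing rules. If such a logic contains the law of syllogism (Suffixing), or Assertion, or Contraposition, then no consistent theory connects a formula to its negation by a chain of conditionals, even when these may be read backwards. In particular, two incompatible propositions cannot have a common consequence. Under Suffixing, consistent theories are governed by abelian groups. It follows that the maximal consistent logics containing BCI and Boethius' theses are indexed by the prime numbers, and that the consistency of conditional axioms is decided by a greatest common divisor. In the other direction, we construct an algebraisable, strongly connexive expansion of classical logic whose arrow is entailment on contingent propositions. This yields a complete classification of the combinations of seven standard axioms.
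\end{abstract}

\maketitle

\section{Introduction}

Connexive logic, in the form given to it by Angell \cite{Angell} and McCall \cite{McCall}, is the search for a conditional that obeys four classically invalid theses:
\begin{itemize}
\item $\lnot(\varphi\to\lnot\varphi)$ and $\lnot(\lnot\varphi\to\varphi)$ \hfill (Aristotle 1, 2)
\item $(\varphi\to\psi)\to\lnot(\varphi\to\lnot\psi)$ \hfill (Boethius 1)
\item $(\varphi\to\lnot\psi)\to\lnot(\varphi\to\psi)$ \hfill (Boethius 2)
\end{itemize}
All four hold if the arrow is read as the material biconditional. To exclude this reading, the standard definition \cite{WanSEP} demands that $(\varphi\to\psi)\to(\psi\to\varphi)$ should not be a theorem. Kapsner's \emph{strong connexivity} \cite{Kap} demands in addition that neither $\varphi\to\lnot\varphi$ nor the pair $\varphi\to\psi$, $\varphi\to\lnot\psi$ be satisfiable.

Omori and Wansing \cite{OW} asked for a strongly connexive logic with an intuitive semantics. Fazio, Ledda and Paoli \cite{FLP} replied with Connexive Heyting Logic ($\CHL$), which they proved deductively equivalent to intuitionistic logic. They left open whether its arrow deserves to be called a conditional, or is merely a ``biconditional in disguise''. The doubt is not peculiar to $\CHL$. The best known connexive logics either prove contradictions, like Wansing's $\mathrm C$ \cite{WanC}, or have an arrow that resembles an equivalence. We show that this pattern is forced, and we locate the principles that force it.

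Consider three sentences. If it is a man, it is an animal; if it is a horse, it is an animal; if it is a man, it is not a horse. Their form is
\[
\Sigma=\{\,p\to r,\quad q\to r,\quad p\to\lnot q\,\}.
\]
Nothing here is vacuous or paradoxical, and a theory of conditionals ought to count $\Sigma$ as consistent. It becomes contradictory when the arrows are read as biconditionals. Our results concern logics, in any language, with identity, Boethius' theses, modus ponens and the two affixing rules.

\begin{enumerate}
\item If the logic has Suffixing, Assertion or Contraposition, then $\Sigma$ is inconsistent. So is every set of conditionals that joins a formula to its negation when the direction of the arrows is ignored (Theorem \ref{main}). For strongly connexive finite-valued logics closed under contraposition, \emph{any} law whose two sides end in different variables has this effect (Theorem \ref{finite}).
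\item Under Suffixing, every consistent theory has a grading in an abelian group, in which the arrow is subtraction (Theorem \ref{group}). From this we determine all maximal consistent logics containing BCI and Boethius' theses. There is exactly one for each prime (Theorem \ref{primes}).
\item There is an algebraisable, strongly connexive expansion of classical logic whose arrow coincides with entailment on contingent propositions (Theorem \ref{content}). With it we decide, for every combination of seven standard axioms, whether the outcome is inconsistency, a disguised biconditional or a real conditional (Theorem \ref{trichotomy}).
\end{enumerate}

The closest earlier result known to us is due to Pizzi and Williamson \cite{PW}. They showed that Boethius' thesis makes the arrow symmetric in normal systems of consequential implication, which rest on classical modal logic. We assume no connectives besides $\to$ and $\lnot$, and our results cover systems, such as $\CHL$ and McCall's $\mathrm{CC1}$, in which symmetry fails. A Glivenko theorem for $\CHL$ is proved in \cite{FLP}, and Fazio and St.~John \cite{FSJ} relate similar defined arrows in substructural logics to the Glivenko property. Inconsistency results for particular systems can be found in \cite{RM,Mort,Weiss,NW}. Two of our tools come from elsewhere. Lemma \ref{diamond} adapts Lambek's diamond lemma for the syntactic calculus \cite{Lambek}, which Pentus \cite{Pentus} used to characterise conjoinability by means of groups. Subsections \ref{sub:cp} and \ref{sub:fin} use cores of graphs \cite{HN} and arguments in the spirit of the loop lemmas of universal algebra \cite{Olsak}.

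The paper is organised as follows. Section \ref{prelim} fixes the terminology. Section \ref{collapse} proves the collapse theorems, and Section \ref{consistent} describes the consistent logics with Suffixing. Section \ref{real} constructs a real connexive conditional and gives the classification. Sections \ref{phil} and \ref{concl} contain philosophical comments and open problems.

\section{Preliminaries}\label{prelim}

\subsection{Logics and models}

Our languages contain $\to$ and $\lnot$, and possibly other connectives. The language is \emph{pure} if it has no others. A \emph{conditional} is a formula whose main connective is $\to$. A logic $\mathrm L$ is a substitution-invariant consequence relation. A \emph{model} of $\mathrm L$ is a matrix $\langle\A,D\rangle$ whose set $D$ of designated elements is closed under the consequences of $\mathrm L$. The theories of $\mathrm L$ are its models on the formula algebra. For unexplained notions see \cite{Font}.

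We shall refer to the following axioms:
\[
\begin{array}{lll}
\ax{Pre}&(\psi\to\chi)\to((\varphi\to\psi)\to(\varphi\to\chi))&\text{Prefixing}\\
\ax{Suf}&(\varphi\to\psi)\to((\psi\to\chi)\to(\varphi\to\chi))&\text{Suffixing}\\
\ax{Ass}&\varphi\to((\varphi\to\psi)\to\psi)&\text{Assertion}\\
\ax{Per}&(\varphi\to(\psi\to\chi))\to(\psi\to(\varphi\to\chi))&\text{Permutation}\\
\ax{Cp}&(\varphi\to\lnot\psi)\to(\psi\to\lnot\varphi)&\text{Contraposition}\\
\ax{W}&(\varphi\to(\varphi\to\psi))\to(\varphi\to\psi)&\text{Contraction}\\
\ax{K}&\varphi\to(\psi\to\varphi)&\text{Weakening}\\
\ax{DN}&\lnot\lnot\varphi\to\varphi&\text{Double Negation}
\end{array}
\]
The rules $\ax{pre}$, $\ax{suf}$ and $\ax{cp}$ arise from $\ax{Pre}$, $\ax{Suf}$ and $\ax{Cp}$ by replacing the main arrow with $\vdash$. The first two are the \emph{affixing rules}. \emph{Conversion} is the rule $\varphi\to\psi\vdash\psi\to\varphi$.

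\begin{definition}
The logic $\Cx$ has the axioms $\varphi\to\varphi$, Boethius 1 and Boethius 2. Its rules are modus ponens, $\ax{pre}$ and $\ax{suf}$.
\end{definition}

Aristotle's theses follow in $\Cx$ by one application of modus ponens. Likewise $\ax{Per}$ yields $\ax{Ass}$. The logic $\Cx+\ax{Suf}+\ax{Ass}$ is BCI together with Boethius' theses. The logic $\CHL$ extends $\Cx+\ax{Suf}+\ax{Cp}$, by the identities C1, C2 and Lemma 3(2), (19), (20) of \cite{FLP}. So does $\mathrm{CC1}$, as one checks on its four-valued matrix. Wansing's $\mathrm C$ extends $\Cx+\ax{Suf}$.

In a matrix $\langle\A,D\rangle$ we write $a\le b$ for $a\to b\in D$. The matrix is \emph{consistent} if there is no $a$ with $a,\lnot a\in D$. It is \emph{coherent} if there are no $a,b$ with $a\le b$ and $a\le\lnot b$. An extension of $\Cx$ is strongly connexive when it is determined by coherent matrices. A set of formulas is consistent in $\mathrm L$ if the theory it generates is consistent, and $\mathrm L$ is consistent if its set of theorems is.

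A \emph{prefix} is a map of the form $P(x)=c_1\to(c_2\to\cdots(c_n\to x)\cdots)$, where $n\ge0$. We call the $c_i$ its \emph{antecedents}. Prefixes are closed under composition.

\begin{lemma}\label{basic}
Let $\langle\A,D\rangle$ be a model of $\Cx$.
\begin{enumerate}
\item The relation $\le$ is a preorder, and $\to$ is antitone in its first argument and monotone in its second.
\item Every prefix $P$ is monotone and satisfies $P(\lnot a)\le\lnot P(a)$.
\item If the model is consistent, it is coherent. If it is coherent, no $a$ satisfies $a\le\lnot a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The monotonicity claims are the affixing rules. Transitivity follows from $\ax{suf}$ and modus ponens.

(2) Monotonicity follows from (1). If $P(\lnot a)\le\lnot P(a)$, then Boethius 2 gives $c\to P(\lnot a)\le c\to\lnot P(a)\le\lnot(c\to P(a))$. Now use induction.

(3) If $a\le\lnot b$, then $\lnot(a\to b)\in D$ by Boethius 2. For the second claim, note that $a\le a$.
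\end{proof}

\subsection{Disguised biconditionals}

\begin{definition}
Let $\langle\A,D\rangle$ be a model of $\Cx$, and let $\sim$ be the least equivalence relation containing $\le$. We say that $a$ and $b$ are \emph{linked} if $a\sim b$. The model is \emph{convertible} if no $a$ is linked to $\lnot a$. A logic is \emph{disguised} if all its coherent theories are convertible.
\end{definition}

Thus a theory is convertible when reading its conditionals in both directions makes no formula equivalent to its own negation. By Lemma \ref{basic}, the relation $\sim$ is compatible with $\to$. A theory containing $\Sigma$ has $q\le r\ge p\le\lnot q$. Hence $\Sigma$ is inconsistent in every disguised logic.

In the presence of $\ax{cp}$, convertibility has a two-valued meaning. Write $a\perp b$ for $a\le\lnot b$. A \emph{walk} of length $n$ is a sequence $a_0\perp a_1\perp\dots\perp a_n$. It is \emph{closed} if $a_n=a_0$.

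\begin{lemma}\label{graph}
Let $\langle\A,D\rangle$ be a model of $\Cx+\ax{cp}$. Then $\perp$ is symmetric and downward closed in both arguments, and it is preserved by prefixes. Moreover $a\le\lnot\lnot a$ for all $a$, and $\lnot$ is antitone. The following are equivalent:
\begin{enumerate}
\item the model is convertible;
\item there is no closed walk of odd length;
\item there is $h\colon A\to\{0,1\}$ such that $h(\lnot a)\ne h(a)$ for all $a$, and $h(a)=h(b)$ whenever $a\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Symmetry is the rule $\ax{cp}$, and downward closure follows from symmetry and transitivity. Prefixes preserve $\perp$ by Lemma \ref{basic}(2). From $\lnot a\perp a$ we get $a\le\lnot\lnot a$. If $a\le b$, then $a\perp\lnot b$, whence $\lnot b\le\lnot a$.

(1) implies (2). If $a\perp b\perp c$, then $a,c\le\lnot b$, so the ends of a walk of even length are linked. A closed walk of odd length at $a$ therefore gives some $b$ with $a\sim b\le\lnot a$.

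(2) implies (3). The graph $\langle A,\perp\rangle$ has a proper $2$-colouring $h$. Now $a\perp\lnot a$, and $a\le b$ gives $a\perp\lnot b\perp b$.

(3) implies (1), because $h$ is constant on the classes of $\sim$.
\end{proof}

\section{The collapse of connexive implication}\label{collapse}

\begin{theorem}\label{main}
Every coherent model of $\Cx$ that validates one of $\ax{Suf}$, $\ax{Ass}$, $\ax{Per}$, $\ax{Cp}$ is convertible. Hence every extension of $\Cx$ containing one of these axioms is disguised.
\end{theorem}

Since $\ax{Per}$ yields $\ax{Ass}$, three cases have to be treated. They are settled in Lemmas \ref{chain} and \ref{cpcase}.

\subsection{Suffixing and Assertion}

The point of the next lemma is that, up to a prefix, a common upper bound can be exchanged for a common lower bound.

\begin{lemma}\label{diamond}
Let $\langle\A,D\rangle$ be a model of $\Cx$ validating $\ax{Suf}$ or $\ax{Ass}$. If $a\le c$ and $b\le c$, then there are a prefix $P$ and an element $d$ such that $d\le P(a)$ and $d\le P(b)$.
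\end{lemma}

\begin{proof}
Assume $\ax{Ass}$. Put $e=c\to c$, $d=(e\to c)\to a$ and $u=e\to b$. Since $u\le e\to c$, we have $d\le u\to a$. By $\ax{Ass}$, $c\le e\to c$ and $e\le u\to b$. Therefore
\[
d\le c\to a\le e\le u\to b,
\]
and we can take $P(x)=u\to x$.

Now assume $\ax{Suf}$. Put $a_0=a$, $b_0=b$, $c_0=c$, and
\[
a_{n+1}=c_n\to a_n,\qquad b_{n+1}=c_n\to b_n,\qquad c_{n+1}=c_n\to c_n.
\]
By induction, $a_n,b_n\le c_n$. Further, $\ax{Suf}$ gives $c_n\to c_n\le(c_n\to x)\to(c_n\to x)$ for all $x$. So, for $n\ge1$,
\begin{equation}\label{e:id}
c_n\le a_n\to a_n,\qquad c_n\le b_n\to b_n.
\end{equation}
By $\ax{Suf}$ and \eqref{e:id},
\[
a_2=c_1\to a_1\le(a_1\to a_1)\to(c_1\to a_1)\le c_1\to a_2,
\]
and in the same way $b_2\le c_1\to b_2$. Hence
\[
a_2\le c_2\le b_2\to b_2\le b_2\to(c_1\to b_2).
\]
On the other hand, $b_2\le c_2\le a_2\to a_2$, so one more use of $\ax{Suf}$ gives
\[
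a_2\le c_1\to a_2\le(a_2\to a_2)\to(c_1\to a_2)\le b_2\to(c_1\to a_2).
\]
Take $d=a_2$ and $P(x)=b_2\to(c_1\to(c_1\to(c_0\to x)))$.
\end{proof}

\begin{lemma}\label{chain}
Let $\langle\A,D\rangle$ be a coherent model of $\Cx$ validating $\ax{Suf}$ or $\ax{Ass}$. Then there are no prefix $R$ and element $a$ with $R(a)\sim R(\lnot a)$. In particular, the model is convertible.
\end{lemma}

\begin{proof}
We claim that if $x\sim y$, then $P(x)$ and $P(y)$ have a common lower bound for some prefix $P$. We use induction on the length of a chain of comparabilities from $x$ to $y$. The case $x=y$ is trivial. Suppose that $d\le P(x),P(y)$ and that $z$ is comparable with $y$. If $y\le z$, then $d\le P(z)$. If $z\le y$, then $d$ and $P(z)$ are both below $P(y)$. Lemma \ref{diamond} provides $Q$ and $d'$ with $d'\le Q(P(z))$ and $d'\le Q(d)\le Q(P(x))$. This proves the claim.

If $R(a)\sim R(\lnot a)$, we thus find $P$ and $d$ with $d\le PR(a)$ and $d\le PR(\lnot a)\le\lnot PR(a)$. This contradicts coherence.
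\end{proof}

\subsection{Contraposition}\label{sub:cp}

Here we argue differently, by shortening odd cycles.

\begin{lemma}\label{cpcase}
Every coherent model of $\Cx+\ax{Cp}$ is convertible.
\end{lemma}

\begin{proof}
The rule $\ax{cp}$ is available, so Lemma \ref{graph} applies. Put $a\circ b=\lnot a\to\lnot\lnot b$. This operation has three properties.
\begin{enumerate}
\item[(a)] $a\circ b\le b\circ a$. This is an instance of $\ax{Cp}$.
\item[(b)] $a\le a'$ implies $a\circ b\le a'\circ b$, because $\lnot$ is antitone.
\item[(c)] $b\perp b'$ implies $a\circ b\perp a\circ b'$. Indeed, $b'\le\lnot b$ gives $\lnot\lnot b\le\lnot b'\le\lnot\lnot\lnot b'$, and prefixes preserve $\perp$.
\end{enumerate}
Suppose that $a_0\perp\dots\perp a_n=a_0$ is a closed walk of least odd length. By Lemma \ref{basic}(3), $n\ge3$. By (c),
\[
(\lnot a_1)\circ a_2\perp(\lnot a_1)\circ a_3.
\]
Both $a_0$ and $a_2$ are below $\lnot a_1$. So (b) and downward closure give $a_0\circ a_2\perp a_2\circ a_3$, and then (a) gives $a_2\circ a_0\perp a_2\circ a_3$. Using (c) again, we obtain
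\[
a_2\circ a_0\ \perp\ a_2\circ a_3\ \perp\ \cdots\ \perp\ a_2\circ a_n=a_2\circ a_0.
\]
This is a closed walk of length $n-2$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{main}. Observe that it applies to any set of formulas containing the relevant axioms and closed under the rules of $\Cx$. In particular, it applies to the theorems of a system in which affixing is only a rule of proof.

\subsection{Finite models}\label{sub:fin}

For finite matrices, no particular axiom has to be singled out. Define the \emph{target} of a pure formula as follows. A variable is its own target, and both $\lnot\psi$ and $\varphi\to\psi$ have the target of $\psi$. A pure conditional $\varphi\to\psi$ \emph{changes target} if $\varphi$ and $\psi$ have different targets. Stated with distinct variables, $\ax{Suf}$, $\ax{Ass}$ and $\ax{Cp}$ change target, while $\ax{Pre}$, $\ax{W}$ and Boethius' theses do not.

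\begin{theorem}\label{finite}
Let $\langle\A,D\rangle$ be a finite coherent model of $\Cx+\ax{cp}$ that validates some conditional which changes target. Then it is convertible. Hence every logic determined by a class of such models is disguised.
\end{theorem}

\begin{proof}
We first put the given conditional into a normal form. Let $\varphi$ be a pure formula with target $p$. We claim that each of $\varphi$ and $\lnot\varphi$ is, under all assignments, above a formula $P(\lambda)$, where $\lambda\in\{p,\lnot p\}$ and $P$ is a prefix whose antecedents are pure formulas. The proof is by induction on $\varphi$. The step for negation uses $\theta\le\lnot\lnot\theta$. The step for implication uses $\ax{pre}$ and $\alpha\to\lnot\beta\le\lnot(\alpha\to\beta)$.

Let $\varphi\to\psi$ be valid, where $\varphi$ has target $p$ and $\psi$ has target $q\ne p$. Since $\varphi\perp\lnot\psi$, the claim gives a valid relation $P(\lambda)\perp Q(\mu)$ with $\lambda\in\{p,\lnot p\}$ and $\mu\in\{q,\lnot q\}$. If $\lambda=\lnot p$, substitute $\lnot p$ for $p$ and use $p\le\lnot\lnot p$. Treat $\mu$ in the same way, and substitute $p$ for all variables other than $p,q$. We obtain
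\begin{equation}\label{e:nf}
P_{a,b}(a)\perp Q_{a,b}(b)\qquad\text{for all }a,b\in A,
\end{equation}
where the antecedents of the prefixes $P_{a,b}$ and $Q_{a,b}$ are the values at $a,b$ of fixed pure formulas.

The finite graph $\langle A,\perp\rangle$ has no loops. Let $K$ be its core \cite{HN}. Thus $K$ is an induced subgraph, there is a graph homomorphism $\rho\colon A\to K$, and every endomorphism of $K$ is an automorphism. Each prefix $R$ is a graph homomorphism, so it induces an automorphism $\overline R=\rho R{\restriction}K$ of $K$.

We show that $\overline R$ does not change when an antecedent of $R$ is replaced by a linked element. It suffices to consider a replacement by a smaller element. The resulting prefix $R'$ satisfies $R(x)\le R'(x)$ for all $x$. If $x\perp y$ in $K$, then $R'(x)\perp R'(y)$, hence $R(x)\perp R'(y)$, and so $\overline R(x)\perp\overline{R'}(y)$. Put $\theta=\overline{R'}^{\,-1}\overline R$. Then $\theta(x)$ is adjacent to every neighbour of $x$ in $K$. For a given $x$, the map that sends $x$ to $\theta(x)$ and fixes all other vertices is therefore an endomorphism of $K$. It must be injective, so $\theta(x)=x$. Hence $\overline R=\overline{R'}$.

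Suppose that the model is not convertible. By Lemma \ref{graph} there is a closed walk of odd length in $A$, and hence one in some connected component $K_0$ of $K$. Any two vertices of $K_0$ are joined by a walk of even length, so they are linked. The relation $\sim$ is compatible with $\to$ and $\lnot$. Consequently the automorphisms $\sigma=\overline{P_{a,b}}$ and $\tau=\overline{Q_{a,b}}$ are the same for all $a,b\in K_0$. By \eqref{e:nf},
\[
\sigma(a)\perp\tau(b)\qquad\text{for all }a,b\in K_0.
\]
The components $\sigma(K_0)$ and $\tau(K_0)$ are joined by an edge, so they coincide. Choosing $a,b$ with $\sigma(a)=\tau(b)$ produces a loop, which is impossible.

For the last statement, a coherent theory omits some formula. It is therefore designated under some valuation into a member of the class, and this valuation maps linked formulas to linked elements.
\end{proof}

\section{The consistent logics with Suffixing}\label{consistent}

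\subsection{Gradings}

Under Suffixing we can say which biconditional is being disguised. It is the arrow of an abelian group, familiar from Abelian logic \cite{MS}.

\begin{definition}
A \emph{grading} of an algebra $\A$ is a map $v$ from $A$ to an abelian group such that, for all $a,b\in A$,
\begin{gather*}
v(a\to b)=v(b)-v(a),\qquad v(\lnot(a\to b))=v(\lnot b)-v(a),\\
v(\lnot\lnot a)=v(a),\qquad v(\lnot a)\ne v(a).
\end{gather*}
It \emph{respects} $D\subseteq A$ if $v(a)=v(b)$ whenever $a\to b\in D$.
\end{definition}

The values of a grading form a subgroup. Substituting in the defining equations gives the following fact.

\begin{lemma}\label{kernel}
If $v$ is a grading of $\A$, then $\langle\A,v^{-1}(0)\rangle$ is a consistent model of $\Cx$. It validates $\ax{Pre}$, $\ax{Suf}$, $\ax{Ass}$, $\ax{Per}$ and $\ax{DN}$, and it is closed under conversion.
\end{lemma}

\begin{theorem}\label{group}
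A model $\langle\A,D\rangle$ of $\Cx+\ax{Suf}$ is coherent if and only if $\A$ has a grading that respects $D$.
\end{theorem}

\begin{proof}
If such a grading exists, $a\le b$ and $a\le\lnot b$ would give $v(b)=v(\lnot b)$.

Conversely, assume coherence. The arrow induces an operation on $A/{\sim}$. By $\ax{Suf}$, this operation satisfies
\begin{equation}\label{e:suf}
x\to y=(y\to z)\to(x\to z).
\end{equation}
Write $e_x=x\to x$. Setting $y=x$ in \eqref{e:suf} gives $e_x=e_{x\to z}$. Hence
\[
e_x=e_{x\to y}=e_{(y\to z)\to(x\to z)}=e_{y\to z}=e_y.
\]
Call this common value $0$. Setting $z=y$ and $z=x$ in \eqref{e:suf}, we get
\begin{equation}\label{e:zero}
x\to y=0\to(x\to y),\qquad x\to y=(y\to x)\to0.
\end{equation}

Let $G$ be the set of all elements $x\to y$ of $A/{\sim}$. For $x,y\in G$ write $x-y$ for $y\to x$. Then
\[
x-x=0,\qquad x-0=x,\qquad(z-x)-(z-y)=y-x.
\]
These laws are known to axiomatise subtraction in abelian groups; we include the verification. The case $x=0$ of the last law gives $z-(z-y)=y$. Replacing $y$ by $z-y$ in the last law then gives $(z-x)-y=(z-y)-x$. Put $-x=0-x$ and $x+y=x-(-y)$. We have $-(-x)=x$. The case $z=0$ of the last law gives $y-x=(-x)-(-y)$, so $+$ is commutative. The law $(z-x)-y=(z-y)-x$ gives $(z+x)+y=(z+y)+x$, so $+$ is associative. Finally, $x+0=x$, $x+(-x)=0$ and $x-y=x+(-y)$.

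Define $v(a)=0\to(a/{\sim})$. By the second law of \eqref{e:zero}, $(0\to x)\to0=x\to0$. Two uses of \eqref{e:suf} with $z=0$ now give
\[
(0\to x)\to(0\to y)=(y\to0)\to(x\to0)=x\to y.
\]
Together with the first law of \eqref{e:zero}, this yields $v(a\to b)=v(b)-v(a)$.

The map $v$ respects $D$, because it is constant on the classes of $\sim$. Hence Boethius 2 gives $v(\lnot(a\to b))=v(a\to\lnot b)=v(\lnot b)-v(a)$. Boethius 1 then gives
\[
v(b)-v(a)=v(\lnot(a\to\lnot b))=v(\lnot\lnot b)-v(a),
\]
so $v(\lnot\lnot b)=v(b)$. Lastly, if $v(a)=v(\lnot a)$, then $(a\to a)\to a\sim(a\to a)\to\lnot a$. This contradicts Lemma \ref{chain}.
\end{proof}

The first consequence is a Glivenko theorem for a whole family of connexive logics.

\begin{corollary}\label{glivenko}
Let $\mathrm L$ be obtained from $\Cx+\ax{Suf}$, in any language, by adding conditionals as axioms. A set $\Gamma$ of conditionals is consistent in $\mathrm L$ if and only if it remains consistent when $\ax{Pre}$, $\ax{Per}$, $\ax{DN}$ and the rule of conversion are added to $\mathrm L$.
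\end{corollary}

\begin{proof}
Suppose that the $\mathrm L$-theory generated by $\Gamma$ is consistent, and let $v$ be a grading that respects it. Then $v$ vanishes on $\Gamma$ and on all instances of the added axioms. Apply Lemma \ref{kernel}. The other direction is trivial.
\end{proof}

With Contraposition, the biconditional is the classical one.

\begin{corollary}\label{classical}
Let $T$ be a consistent theory of an extension of $\Cx+\ax{Suf}+\ax{Cp}$. There is an assignment of truth values to formulas that interprets $\lnot$ as classical negation and $\to$ as the material biconditional, and makes every conditional in $T$ true.
\end{corollary}

\begin{proof}
Let $v$ be a grading that respects $T$. By $\ax{Cp}$, $v(\lnot\psi)-v(\varphi)=v(\lnot\varphi)-v(\psi)$. So $k=v(\psi)+v(\lnot\psi)$ does not depend on $\psi$. Computing $k$ from $\varphi\to\psi$ gives $k=k-2v(\varphi)$. Hence the values of $v$ form a vector space over $\Z_2$, and $v(\lnot\varphi)=v(\varphi)+k$ with $k\ne0$. Compose $v$ with a linear functional that sends $k$ to $1$, and read $0$ as truth.
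\end{proof}

\subsection{The maximal consistent logics}

In this subsection the language is pure. Results about logics in richer languages follow by passing to their pure fragments.

For an abelian group $G$, define operations on $G\times G$ by
\begin{equation}\label{e:ops}
(g,s)\to(g',s')=(g'-g,\,s'),\qquad\lnot(g,s)=(g+s,\,-s).
\end{equation}
For a prime $\ell$, let $\E_\ell$ be the matrix on the subalgebra $\Z_\ell\times\{1,-1\}$ of $\Z_\ell\times\Z_\ell$ whose designated elements are those with first coordinate $0$. The first projection is a grading, so Lemma \ref{kernel} applies to $\E_\ell$. The matrix $\E_2$ is the two-element matrix of classical negation and equivalence. For odd $\ell$, the matrix $\E_\ell$ has $2\ell$ elements.

\begin{theorem}\label{primes}
Let $\mathrm L$ be a consistent extension of $\Cx+\ax{Suf}$ in the pure language.
\begin{enumerate}
\item There is a prime $\ell$ such that every conditional provable in $\mathrm L$ is valid in $\E_\ell$. If $\mathrm L$ is closed under $\ax{cp}$, then $\ell=2$.
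\item If $\mathrm L$ contains $\ax{Ass}$, then every theorem of $\mathrm L$ is valid in $\E_\ell$.
\end{enumerate}
Comparing logics by their theorems, the maximal consistent logics containing BCI and Boethius' theses are exactly the logics of the matrices $\E_\ell$. Distinct primes give distinct logics.
\end{theorem}

\begin{proof}
(1) Let $v$ be a grading of the formula algebra that respects the set of theorems, and let $G$ be its group of values. Put $\nu(\varphi)=v(\lnot\varphi)-v(\varphi)$. Then $\nu(\varphi\to\psi)=\nu(\psi)$ and $\nu(\lnot\varphi)=-\nu(\varphi)$. So $\varphi\mapsto(v(\varphi),\nu(\varphi))$ is a homomorphism into the algebra \eqref{e:ops}. Let $I$ be its image. Every assignment into $I$ lifts to a substitution. Hence every provable conditional has first coordinate $0$ under every assignment into $I$.

Fix a variable $q$ and put $n=\nu(q)\ne0$. The image of $q\to q$ is $(0,n)$. Since $(g,s)\to(0,n)=(-g,n)$, the algebra $I$ contains $G\times\{n\}$. Applying $\lnot$, we see that it contains $G\times\{-n\}$ as well. In particular, $H\times\{n,-n\}$ is a subalgebra of $I$, where $H$ is the cyclic group generated by $n$.

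As $H$ is nontrivial, for some prime $\ell$ there is a group homomorphism $H\to\Z_\ell$ sending $n$ to $1$. Applied to both coordinates, it maps $H\times\{n,-n\}$ homomorphically onto $\E_\ell$. So every provable conditional is valid in $\E_\ell$.

If $\mathrm L$ is closed under $\ax{cp}$, then negation is antitone, and $\ax{Suf}$ yields the theorem
\[
\lnot((q\to r)\to(p\to r))\to\lnot(p\to q).
\]
When each variable $x$ receives the value $(g_x,s_x)$, the first coordinate of this formula is $s_q-s_r$. Its validity in $\E_\ell$ forces $\ell=2$.

(2) If $\theta$ is a theorem, then so is $(\theta\to\theta)\to\theta$, by $\ax{Ass}$. The two formulas have the same value in $\E_\ell$.

For the final claim, each $\E_\ell$ is a consistent model of BCI and Boethius' theses. By (2), it remains only to see that the logics of these matrices are pairwise incomparable. The formula
\[
p\to(p\to\cdots(p\to(q\to q))\cdots),
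\]
with $\ell$ occurrences of $p$, has first coordinate $-\ell g_p$. It is therefore valid in $\E_{\ell'}$ exactly when $\ell'=\ell$.
\end{proof}

We can now decide consistency by arithmetic. Evaluate a pure formula $\varphi$ formally according to \eqref{e:ops}, giving each variable $p$ a pair $(g_p,s_p)$ of indeterminates. The first coordinate of the result is a linear form $\sum_p(a_pg_p+b_ps_p)$ with integer coefficients. For a set $\Delta$ of formulas, let $m(\Delta)$ be the greatest common divisor of all the numbers
\[
a_p,\qquad 2b_p,\qquad\textstyle\sum_pb_p
\]
arising from members of $\Delta$. If they all vanish, $m(\Delta)=0$.

\begin{corollary}\label{gcd}
Let $\Delta$ be a set of pure conditionals. The logic obtained by adding $\Delta$ to $\Cx+\ax{Suf}$ as axiom schemata is consistent if and only if $m(\Delta)\ne1$. For finite $\Delta$, this is decidable in polynomial time.
\end{corollary}

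\begin{proof}
By Theorem \ref{primes}(1) and Lemma \ref{kernel}, the logic is consistent if and only if $\Delta$ is valid in some $\E_\ell$. A linear form as above vanishes modulo $\ell$ for all $g_p\in\Z_\ell$ and $s_p=\pm1$ exactly when $\ell$ divides every $a_p$, every $2b_p$, and $\sum_pb_p$. The coefficients are computed in one pass through the formula, and are bounded by its length.
\end{proof}

\begin{example}
Contraction and the reductio axiom $(p\to\lnot p)\to\lnot p$ both have the form $g_p$. Weakening $p\to(q\to p)$ has the form $-g_q$. Each of them is therefore inconsistent with $\Cx+\ax{Suf}$. Contraposition has the form $2g_p-2g_q+s_p-s_q$, so that $m=2$. In a language with disjunction, the axioms $\varphi\to\varphi\lor\psi$ and $\psi\to\varphi\lor\psi$ link $p$ to $\lnot p$. By Theorem \ref{main}, together they make $\Cx+\ax{Suf}$ inconsistent.
\end{example}

\section{A real connexive conditional}\label{real}

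\subsection{Contents and truth values}

We next show that Boethius' theses and the affixing rules do not by themselves cause the collapse. We ask for considerably more than the consistency of $\Sigma$.

\begin{definition}
Let $W$ be a set, and let each variable $p$ be assigned a nonempty proper subset $|p|$ of $W$. Put $|\lnot p|=W\setminus|p|$. The \emph{diagram} of this assignment contains, for all literals $\lambda$ and $\mu$, the formula $\lambda\to\mu$ if $|\lambda|\subseteq|\mu|$, and the formula $\lnot(\lambda\to\mu)$ otherwise. A logic is \emph{faithful} if every diagram is consistent in it.
\end{definition}

A diagram with $W=\{1,2,3\}$, $|p|=\{1\}$, $|q|=\{2\}$ and $|r|=\{1,2\}$ includes $\Sigma$. So a faithful extension of $\Cx$ is not disguised.

Fix a nonempty set $W$ of possibilities. For $X,Y\subseteq W$, let
\[
X\preceq Y\quad\text{iff}\quad X=Y\ \text{ or }\ \emptyset\ne X\subseteq Y\ne W.
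\]
This is inclusion between propositions of the same modal status, the idea behind Pizzi's consequential implication \cite{Pizzi}. It is a partial order, and complementation reverses it. Moreover, $X\preceq Y$ and $X\preceq W\setminus Y$ never hold together.

The matrix $\mathbf M_W$ has as its elements the pairs $(X,i)$, where $X\subseteq W$ is a \emph{content} and $i\in\{0,1\}$ is a \emph{truth value}. The pairs with $i=1$ are designated. The connectives $\lnot,\land,\lor$ act as Boolean operations in each coordinate. For $a=(X,i)$ and $b=(Y,j)$, put
\begin{equation}\label{e:arrow}
a\to b=(Y,k),\qquad\text{where } k=1\ \text{ iff }\ X\preceq Y\text{ and }i\le j.
\end{equation}
Thus a conditional takes over the content of its consequent, as in the idea of conditional assertion \cite{Belnap}. It is true when it is materially true and the two contents are properly connected. A truth condition of this general shape is also used in the Boolean connexive logics of Jarmu\.zek and Malinowski \cite{JM}. Let $\mathrm{CA}$ be the logic determined by all the matrices $\mathbf M_W$.

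\begin{theorem}\label{content}
The logic $\mathrm{CA}$ is a strongly connexive, faithful extension of
\[
\Cx+\ax{cp}+\ax{DN}+\ax{Pre}+\ax{W}.
\]
It is a conservative expansion of classical logic, it is algebraisable, and its set of theorems is decidable.
\end{theorem}

\begin{proof}
By \eqref{e:arrow}, the relation $\le$ of $\mathbf M_W$ is the product of $\preceq$ and the order of $\{0,1\}$. It is a partial order, and it is reversed by the involution $\lnot$. This gives identity, modus ponens, $\ax{cp}$ and $\ax{DN}$. The matrix is clearly consistent, and it is coherent by the last property of $\preceq$ noted above. The affixing rules follow from \eqref{e:arrow} and transitivity.

In each of $\ax{Pre}$, $\ax{W}$ and Boethius' theses, the two sides of the main arrow have the same content. So it suffices to check that the right side is true whenever the left side is. For $\ax{Pre}$ this is the rule $\ax{pre}$, and for Boethius' theses it is coherence. For $\ax{W}$, let $a=(X,i)$ and $b=(Y,j)$, and suppose that $a\le a\to b$. Then $X\preceq Y$. If $i=0$, it follows that $a\le b$. If $i=1$, then $a\to b$ is true by modus ponens.

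For faithfulness, take an assignment $p\mapsto|p|$ and a point $w\in W$. Give $p$ the value $(|p|,i)$, where $i=1$ iff $w\in|p|$. Every arrow-free formula $\varphi$ then has as its content its Boolean value $|\varphi|$, and it is true iff $w\in|\varphi|$. For arrow-free $\varphi$ and $\psi$, it follows that $\varphi\to\psi$ is true iff $|\varphi|\preceq|\psi|$. If $|\varphi|$ and $|\psi|$ are nonempty and proper, this just means that $|\varphi|\subseteq|\psi|$. So the diagram is designated.

The truth values of arrow-free formulas are computed classically and can be chosen independently of the contents. This gives conservativity. In each $\mathbf M_W$, an element $a$ is designated iff $a=a\to a$, and $a=b$ iff both $a\to b$ and $b\to a$ are designated. Hence $\mathrm{CA}$ is algebraisable \cite{BP,Font}, with defining equation $x\approx x\to x$ and equivalence formulas $\{x\to y,\,y\to x\}$. Finally, the contents of the subformulas of a formula in $n$ variables lie in a Boolean algebra with at most $2^n$ atoms. So it suffices to test validity in the matrices $\mathbf M_W$ with $|W|\le2^n$.
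\end{proof}

Theorem \ref{main} also depends on having Boethius' theses as axioms.

\begin{example}\label{weak}
In \eqref{e:arrow}, give every conditional the content $W$ instead of $Y$. The relation $\le$ does not change, so the resulting logic is still faithful and determined by coherent matrices. All conditionals now have the same content. Arguing as above, we see that $\ax{Pre}$, $\ax{Suf}$, $\ax{Cp}$ and $\ax{DN}$ are all valid. So are identity, modus ponens and Aristotle's theses. Boethius' theses survive only as rules, such as $\varphi\to\psi\vdash\lnot(\varphi\to\lnot\psi)$.
\end{example}

\subsection{The classification}

\begin{theorem}\label{trichotomy}
Let $X$ be a set of axioms chosen from
\[
\ax{Pre},\quad\ax{Suf},\quad\ax{Ass},\quad\ax{Per},\quad\ax{Cp},\quad\ax{W},\quad\ax{K}.
\]
Let $\mathrm L$ be $\Cx+X$, with or without either of $\ax{cp}$ and $\ax{DN}$. Call $\ax{Suf}$, $\ax{Ass}$, $\ax{Per}$ and $\ax{Cp}$ \emph{critical}. Exactly one of the following cases occurs.
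\begin{enumerate}
\item $X$ contains $\ax{K}$, or it contains $\ax{W}$ and a critical axiom. Then $\mathrm L$ is inconsistent.
\item $X$ contains a critical axiom, and neither $\ax{W}$ nor $\ax{K}$. Then $\mathrm L$ is consistent and disguised.
\item $X\subseteq\{\ax{Pre},\ax{W}\}$. Then $\mathrm L$ is faithful.
\end{enumerate}
\end{theorem}

\begin{proof}
The three conditions on $X$ are exhaustive and mutually exclusive. Case (3) follows from Theorem \ref{content}. In case (2), $\E_2$ is a consistent model of $\mathrm L$, and Theorem \ref{main} applies.

In case (1) we show that the set of theorems is not coherent. If $\ax{K}$ is present, then $\lnot(p\to p)$ is below $p\to p$. It is also below itself, which violates coherence.

Suppose that $\ax{W}$ is present together with $\ax{Suf}$ or $\ax{Ass}$; this covers $\ax{Per}$. Put $\gamma=p\to\lnot p$. Then
\[
\gamma\to p\ \le\ \gamma\to(\gamma\to\lnot p)\ \le\ \gamma\to\lnot p\ \le\ \lnot(\gamma\to p).
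\]
The first step is an instance of $\ax{Suf}$. Alternatively, it follows by $\ax{pre}$ from the instance $p\le\gamma\to\lnot p$ of $\ax{Ass}$. Lemma \ref{basic}(3) shows that coherence fails.

Finally, suppose that $\ax{W}$ and $\ax{Cp}$ are present. Then $\sim$ is compatible with $\lnot$, and $a\sim\lnot\lnot a$. Using $\ax{Cp}$ and Boethius 2,
\[
\lnot a\to b\sim\lnot a\to\lnot\lnot b\sim\lnot b\to\lnot\lnot a\sim\lnot(\lnot b\to\lnot a)\sim\lnot(a\to\lnot\lnot b)\sim\lnot(a\to b).
\]
Applying this twice, and then Boethius 1, we get
\[
\lnot a\to(\lnot a\to b)\sim\lnot(a\to\lnot(a\to b))\sim a\to(a\to b).
\]
By $\ax{W}$ it follows that $a\to b\sim\lnot a\to b\sim\lnot(a\to b)$. So the set of theorems is not convertible, and by Theorem \ref{main} it is not coherent.
\end{proof}

\section{Philosophical upshots}\label{phil}

\subsection{Connexive Heyting Logic and its rivals}

In the sense of Corollary \ref{classical}, the suspicion raised in \cite{FLP} is confirmed. Whatever conditionals one consistently accepts in $\CHL$, one could have accepted them all as material biconditionals. The intuitionistic origin of the arrow plays no part in this. The same holds of $\mathrm{CC1}$, and of any future system with the same few laws.

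Our results also bear on the comparison between $\CHL$ and $\mathrm C$ proposed in \cite{FLP}. Both extend $\Cx+\ax{Suf}$. Once that much is granted, one may keep consistency and accept a disguised biconditional, as $\CHL$ does. Or one may have principles like Contraction and Weakening and accept provable contradictions, as $\mathrm C$ does. No consistent theory over this base contains even the three sentences of $\Sigma$.

\subsection{On the definition of connexivity}

For odd $\ell$, the logic of $\E_\ell$ is strongly connexive and does not prove $(p\to q)\to(q\to p)$, whose linear form is $2g_p-2g_q$. It therefore meets the standard definition. Yet $a\to b$ is designated in $\E_\ell$ exactly when $a$ and $b$ have the same first coordinate. The non-symmetry clause thus fails to exclude biconditionals. The consistency of $\Sigma$, or better still faithfulness, would do that job.

Kapsner \cite{Humble} traces the difficulties of strong connexivity to impossible antecedents. Theorem \ref{main} reveals a difficulty that shows up among perfectly contingent premisses. It can be avoided in two ways. One may keep Boethius' theses and retain Suffixing and Contraposition only as rules, as in $\mathrm{CA}$. Or one may keep those two axioms and retain Boethius' theses only as rules, as in Example \ref{weak}.

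\section{Conclusions and open problems}\label{concl}

For the standard axioms of implication and negation, we have determined exactly when a connexive arrow can be a real conditional. Logics that reject an affixing rule fall outside our analysis. We close with three problems.

\begin{itemize}
\item \emph{Remove finiteness from Theorem \ref{finite}.} We do not know whether a coherent infinite model of $\Cx+\ax{cp}$ can validate a conditional that changes target without being convertible.
\item \emph{Classify the maximal consistent extensions of $\Cx+\ax{Suf}$.} Theorem \ref{primes} constrains their provable conditionals. Without Assertion, it does not settle which negated conditionals they may prove.
\item \emph{Develop the theory of $\mathrm{CA}$.} Analytic calculi and a first-order version would be desirable. So would an intuitionistic variant, to be compared with $\CHL$.
\end{itemize}

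\end{document}
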